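\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\GG{{\mathbb G}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\spr{{\rm Sym}^2}
\def\Pic{{\rm Pic}}
\def\Alb{{\rm Alb}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}
\title[Norms and Fano Surfaces of Nodal Cubics]
{A Note on Norms and the Fano Surface of a Nodal Cubic Threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of van der Geer and Kouvidakis that
determines, in every characteristic, the Picard variety of the Fano surface of
a nodal cubic threefold. The extension and its class are both read off from the
norm along a trigonal pencil, and the method covers mildly cuspidal cubics too.
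\end{abstract}
\maketitle

\section{Introduction}
The surface $S$ of lines on a cubic threefold with one node has served in the
study of smooth cubics ever since Clemens and Griffiths \cite{CG}. It is the
symmetric square of a curve $C$ of genus $4$ with two copies of $C$ identified.
Collino and Murre \cite{CM} treated the intermediate Jacobian of such a
threefold in characteristic different from $2$, and van der Geer and Kouvidakis
removed this restriction by passing to the Picard variety. Their central result
\cite[Cor.\ 6.3]{GK} says that $\Pic^0(S)$ is the extension of $\Pic^0(C)$ by
$\GG_m$ whose class is the difference of the two trigonal pencils of $C$. This
note gives a more direct proof.

The proof in \cite{GK} lists the lines on the threefold by means of a blow-up
of $\PP^3$, finds $\Pic^0(\spr C)$ from the dimension of $H^1(\spr C,O)$, and
computes classes and intersection numbers of trace divisors. It then shows that
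$\Pic^0(S)$ maps onto $\Pic^0(C)$, either through the incidence divisors on $S$
or by restricting generators to the two curves \cite[Rem.\ 6.2]{GK}; the latter
is the shortest route known to us. A separate see-saw computation with a
universal bundle on $\spr C$ gives the extension class.

We keep the comparison with $\spr C$, but base it on two identities. The first
factors the equation of the cubic on a plane through the node. It gives the
normalization of $S$ and its structure sheaf, whereas \cite{GK} checks the
gluing on points only. The second says that the norm of a line bundle of
degree~$0$ is constant along a pencil. It gives the surjectivity, the kernel and
the extension class in one step. No divisor class on $\spr C$ and no
intersection number has to be computed. The proof occupies Sections
\ref{fano}--\ref{picard}. It determines $\Pic^0(S)$ as a group scheme, and it
extends to the mildly cuspidal case, which is stated without proof in
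\cite[Rem.\ 6.6]{GK}. For completeness, Section~\ref{general} deduces the
irrationality of the general cubic threefold; there we follow Collino \cite{Co}
and \cite{GK} and claim nothing new.

Throughout, the ground field $k$ is algebraically closed and its characteristic
is unrestricted.

\section{The Lines on a Singular Cubic Threefold}\label{fano}
Let $X\subset \PP^4$ be a cubic with a double point $o=(1:0:0:0:0)$. Its
equation is
$$
x_0\,q+f=0,
$$
with $q$ and $f$ forms of degree $2$ and $3$ in $x_1,\ldots,x_4$. In the
hyperplane $\PP^3=\{x_0=0\}$ put $Q=\{q=0\}$ and $C=\{q=f=0\}$. The cubic is
{\em nodal} if $Q$ is smooth and $o$ is the only singular point of $X$. Then $C$
is a smooth curve, since a point $v\in C$ with $df=-a\,dq$ would give a singular
point $(a:v)$ of $X$. The cubic is {\em mildly cuspidal} if $Q$ is a cone over a
smooth conic and $C$ is a smooth curve. In both cases $C$ is a canonical curve
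of genus $4$ in the smooth locus of $Q$. We write $S$ for the Fano scheme of
lines on $X$. The lines through $o$ form a closed subscheme of $S$, which we
identify with $C$.

An effective divisor $E$ of degree $2$ on $C$ spans a line $\ell\subset\PP^3$,
and on $\ell$ it is given by a binary quadratic form $d$. As $q$ and $f$ vanish
on $E$, we have
$$
q|_\ell=t\,d,\qquad f|_\ell=\lambda\, d,
$$
with $t$ a scalar and $\lambda$ a linear form. These are not both zero, because
$C$ contains no line. On the plane $\langle o,\ell\rangle$ we get
\begin{equation}\label{factor}
x_0\,q+f=d\cdot(t\,x_0+\lambda),
\end{equation}
so $t x_0+\lambda=0$ is a line $\nu(E)$ on $X$. This is the classical residual
line, cf.\ \cite{CG} and, for fourfolds, \cite{Ha}. The same formulas apply to a
family of divisors over a scheme $T$, locally on $T$, and so they define a
morphism
$$
\nu:\spr C\to S.
$$
The subscheme $B=\nu^{-1}(C)$ is given by $t=0$.

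\begin{proposition}\label{pinch}
Let $X$ be nodal or mildly cuspidal.
\begin{enumerate}
\item The map $\nu:\spr C-B\to S-C$ is an isomorphism.
\item The scheme $B$ parametrizes the pairs $(p,\ell)$ with $p\in C$ and $\ell$
a line on $Q$ through $p$. The pair $(p,\ell)$ corresponds to the divisor
$(\ell\cap C)-p$, and $\nu$ maps it to $p$. The fibres $B_p$ have length $2$.
\item The sheaf $O_S$ is the subsheaf of $\nu_*O_{\spr C}$ of functions whose
restriction to $B$ is pulled back from $C$.
\end{enumerate}
\end{proposition}
\begin{proof}
The constructions in (1) and (2) are valid over any base $T$.

(1) A line not through $o$ is the graph $x_0=-\lambda$ of a linear form on a
line $\ell\subset\PP^3$. It lies on $X$ precisely when
$f|_\ell=\lambda\,q|_\ell$. Then $q|_\ell\neq0$, and taking $d=q|_\ell$ and
$t=1$ inverts $\nu$.

(2) The equation $t=0$ means that $\ell\subset Q$. A factorization
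$f|_\ell=\lambda d$ then amounts to a point $p=\{\lambda=0\}$ of $\ell\cap C$,
and the residual line is $\langle o,p\rangle$. Now fix $p$ and a plane
$H\subset\PP^3$ not containing it. The map $\ell\mapsto\ell\cap H$ identifies
$B_p$ with the intersection of $Q$ and the line $T_pQ\cap H$. This has length
$2$, as $Q$ contains no plane.

(3) By (1) and (2) the map $\nu$ is finite and surjective, so $\dim S=2$. Since
$S$ is locally cut out by four equations in the six-dimensional Grassmannian, it
is Cohen--Macaulay of pure dimension $2$. Hence $O_S\to\nu_*O_{\spr C}$ is
injective, being so outside $C$. It remains to show that functions vanishing on
$B$ come from $S$, that is, that $tA\subset R$ for
$$
R=O_{S,p},\qquad A=(\nu_*O_{\spr C})_p,\qquad p\in C.
$$
Take $H$ as in (2). At the closed points of the semi-local ring $A$ the line
$\ell$ passes through $p\notin H$, and $\lambda$ vanishes only at $p$. So over
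$A$ the point $\ell\cap H$ is represented by a vector
$w=(w_1,\ldots,w_4)\in A^4$ with $\lambda(w)=-1$. By (\ref{factor}) the residual
line meets the hyperplane $\langle o,H\rangle$ in the point $(1:tw)$.
Intersecting lines with this hyperplane is a morphism on $S$ near $p$, and
therefore $tw_j\in R$. On the other hand $w$ embeds the length $2$ scheme $B_p$
in $\PP^3$, so the $w_j$ span its coordinate ring $A/{\mathfrak m}_RA$ over $k$.
By Nakayama's lemma they generate the $R$-module $A$. Thus $tA\subset R$.
\end{proof}

For a fibre product of rings $A\times_{A''}A'$ with $A\to A''$ surjective,
Milnor's patching theorem \cite[\S2]{Mi}, \cite[Th.\ 2.2]{Fe} identifies
invertible modules with pairs of invertible modules over $A$ and $A'$ together
with an isomorphism over $A''$. Part (3) exhibits $O_S$ as such a fibre product,
and this persists after taking the product with a $k$-scheme $T$. We obtain:

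\begin{corollary}\label{patch}
A line bundle on $S\times T$ amounts to a line bundle $N$ on $\spr C\times T$
with a {\em descent datum}, that is, a line bundle on $C\times T$ and an
isomorphism of its pull back to $B\times T$ with $N|_{B\times T}$.
\end{corollary}

\section{Norms on the Symmetric Square}\label{norms}
Let $L$ be a line bundle and $E$ a relative effective divisor on $C\times T$. We
write $L[E]$ for the norm of $L|_E$, a line bundle on $T$. For a sum of points
it is simply
$$
L[p_1+\cdots+p_n]=L_{p_1}\otimes\cdots\otimes L_{p_n}.
$$
The norm commutes with base change, is multiplicative in $L$, and satisfies
$L[E+E']=L[E]\otimes L[E']$ canonically, see \cite[1.3]{De}. Taking for $E$ the
universal divisor of degree $2$ we get a line bundle $L^{(2)}$ on
$\spr C\times T$. We put $J=\Pic^0(C)$. The next lemma is well known.

\begin{lemma}\label{sym}
The map $L\mapsto L^{(2)}$ is an isomorphism of group schemes
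$J\to\Pic^0(\spr C)$.
\end{lemma}
\begin{proof}
Let $\beta:C\times C\to\spr C$ be the quotient by the involution $\sigma$. Then
$\beta^*$ maps $\Pic^0(\spr C)$ to the $\sigma$-invariant part of
$\Pic^0(C\times C)=J\times J$, which is the diagonal $J$. It sends $L^{(2)}$ to
$(L,L)$, so it suffices to see that its kernel is trivial. Let $N$ be a line
bundle on $\spr C\times T$ and $e$ a nowhere vanishing section of $\beta^*N$.
The ratio $\sigma^*e/e$ is a function on $C\times C\times T$, hence on $T$, and
it equals $1$ along the diagonal of $C\times C$. So $e$ is invariant and
trivializes $N$.
\end{proof}

We come to the second identity. Let $\pi:C\times T\to\PP^1\times T$ be a finite
flat $T$-morphism of degree $3$, put $D=\pi^{-1}(\infty)$, and define
$$
\gamma:C\times T\to\spr C\times T,\qquad \gamma(p)=\pi^{-1}(\pi(p))-p.
$$

\begin{lemma}\label{key}
For $L$ of degree $0$ on $C\times T$ there is a canonical isomorphism
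$$
\gamma^*L^{(2)}\cong L^{-1}\otimes L[D],
$$
compatible with base change and tensor products.
\end{lemma}
\begin{proof}
The relation $L[\gamma(p)]\otimes L_p=L[\pi^{-1}(\pi(p))]$, applied to the
universal point $p$, says that $\gamma^*L^{(2)}\otimes L=\pi^*{\rm Nm}_\pi(L)$.
The line bundle ${\rm Nm}_\pi(L)$ has degree $0$ on $\PP^1$. It is therefore
canonically the pull back of its restriction to $\{\infty\}\times T$, which is
$L[D]$.
\end{proof}

\begin{remark}
On isomorphism classes the lemma says that $\gamma^*$ acts as $-1$ on $J$, as was
observed in \cite[Rem.\ 6.2]{GK}. The gain lies in keeping the constant factor
$L[D]$, which carries the extension class.
\end{remark}

\section{The Picard Scheme of the Fano Surface}\label{picard}
Recall that the extension of $J$ by $\GG_m$ attached to a divisor class $D-D'$
of degree $0$ is the group of pairs $(L,\varphi)$, with $L\in J$ and
$\varphi:L[D]\to L[D']$ an isomorphism. Indeed, this is the $\GG_m$-torsor of
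the line bundle ${\mathcal L}[D']\otimes{\mathcal L}[D]^{-1}$ on $J$, where
${\mathcal L}$ is a Poincar\'e bundle. The sign of the class depends on the
identification of the kernel with $\GG_m$.

If $X$ is nodal, the two rulings of $Q$ cut out the two trigonal pencils $|D_1|$
and $|D_2|$ of $C$. Let $\gamma_1,\gamma_2:C\to\spr C$ be the corresponding
maps.

\begin{theorem}[{\cite[Cor.\ 6.3]{GK}}]\label{main}
If $X$ is nodal, then the group scheme $\Pic^0(S)$ is the extension of
$\Pic^0(C)$ by $\GG_m$ with class $\pm(D_1-D_2)$.
\end{theorem}
\begin{proof}
Let $G\subset\Pic(S)$ be the inverse image of $\Pic^0(\spr C)$, an open subgroup
scheme. By Corollary \ref{patch} and Lemma \ref{sym}, a $T$-valued point of $G$
is given, locally on $T$, by a line bundle $L$ of degree $0$ and a descent datum
on $L^{(2)}$. The automorphisms of $L^{(2)}$ are units on $T$ and preserve the
isomorphism class of each descent datum.

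By Proposition \ref{pinch}(2) the scheme $B$ consists of two disjoint copies of
$C$, one for each ruling, embedded by $\gamma_1$ and $\gamma_2$. So a descent
datum is an isomorphism $\gamma_1^*L^{(2)}\cong\gamma_2^*L^{(2)}$. By Lemma
\ref{key} this is the same as an isomorphism $L[D_1]\cong L[D_2]$ on $T$,
compatibly with tensor products. Thus $G$ is the stated extension. In particular
it is connected, so $G=\Pic^0(S)$.
\end{proof}

In the cuspidal case the two rulings are infinitely near, and the same lemma
applies over the dual numbers.

\begin{proposition}
If $X$ is mildly cuspidal, then the group scheme $\Pic^0(S)$ is an extension of
$\Pic^0(C)$ by $\GG_a$.
\end{proposition}
\begin{proof}
We may take $q=x_1x_2-x_3^2$. Over $Z={\rm Spec}\,k[\epsilon]/(\epsilon^2)$ we
have
$$
q=\det M,\qquad
M=\begin{pmatrix}x_1&x_3-\epsilon x_4\\ x_3+\epsilon x_4&x_2\end{pmatrix}.
$$
For $a\in\PP^1$ the equation $Ma=0$ defines a line $\ell_a$ on $Q$ over $Z$.
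Since $C$ avoids the vertex, $M$ has rank one along $C\times Z$. Its kernel
defines a map $\pi:C\times Z\to\PP^1\times Z$ of degree $3$ with fibres
$\ell_a\cap C$.

We claim that $p\mapsto(p,\ell_{\pi(p)})$ is an isomorphism $C\times Z\to B$. As
$C\times Z$ is flat over $C$, this can be checked on fibres. By symmetry assume
$x_1(p)\neq0$. Then $\ell_{\pi(p)}$ meets the plane $x_1=0$ in a point
$(0:*:\epsilon:1)$. So $Z\to B_p$ is a closed immersion, and both schemes have
length $2$.

By Lemma \ref{key} over $Z\times T$, the restriction of $L^{(2)}$ to $B\times T$
is the pull back of $L^{-1}$ twisted by a line bundle on $Z\times T$. The latter
is trivial locally on $T$, so descent data exist locally on $T$. Their classes
form a torsor under
$$
H^0(C\times T,\,O_{B\times T}^*/O_{C\times T}^*)
=H^0(C\times T,\,1+\epsilon\, O_{C\times T})=\GG_a(T).
$$
The group $G$, defined as before, is therefore an extension of $J$ by $\GG_a$.
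It is connected, so it equals $\Pic^0(S)$.
\end{proof}

\section{The General Cubic Threefold}\label{general}
We end with the application made in \cite[Cor.\ 6.5]{GK}. Ciurca \cite{Ci} has
since shown that every smooth cubic threefold is irrational, in characteristic
$2$ as well; we do not use his results. We need the following fact
\cite[Prop.\ 9.5.20]{Kl}. For a flat projective family of geometrically integral
varieties over a reduced base, if the groups $\Pic^0$ of the fibres are smooth of
constant dimension, then they form a smooth group scheme, which is proper when
they are.

The Fano surface $F$ of a smooth cubic threefold $V$ is smooth and connected
\cite{AK}. If $P\subset F\times V$ is the universal line, the divisor class
$I=P^t\circ P$ on $F\times F$ defines a homomorphism
$\psi:\Alb(F)\to\Pic^0(F)$. In characteristic $0$ these varieties have dimension
$5$ and $\psi$ is, up to sign, a principal polarization \cite[\S11]{CG}.

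Let $U\subset\PP^{34}_{\ZZ}$ be the open set of smooth cubics with
$h^1(F,O_F)\leq5$. By semicontinuity $\dim\Pic^0(F)\geq5$ at each point of $U$.
So the groups $\Pic^0(F)$ are smooth of dimension $5$ and form an abelian scheme
over $U$. As $U$ is connected, $\pm\psi$ is a principal polarization everywhere
on $U$. The criterion of Clemens and Griffiths, cf.\ \cite{BW}, now takes the
following form.

\begin{lemma}\label{crit}
If the cubic $V$ given by a geometric point of $U$ is rational, then $\Pic^0(F)$
is a product of Jacobians as a principally polarized abelian variety.
\end{lemma}
\begin{proof}
Abhyankar's principalization theorem holds in all characteristics
\cite[Th.\ 1.3]{Cu}. It gives a birational morphism $Y\to V$, where $Y$ arises
from $\PP^3$ by successively blowing up points and smooth curves $\Gamma_j$. By
the blow-up formula \cite{Ma}, the diagonal of $Y$ is rationally equivalent to
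$-\sum e_j\circ e_j^t$ plus exterior products of cycles, with
$e_j\in{\rm CH}^2(\Gamma_j\times Y)$. Pushing forward, we get an expression of
the same form for the diagonal of $V$. Hence, modulo divisors pulled back from
the two factors,
$$
I=-\sum\alpha_j^t\circ\alpha_j,\qquad
\alpha_j=e_j^t\circ P\in{\rm CH}^1(F\times\Gamma_j).
$$
So the principal polarization of $\Alb(F)$ is the pull back of the theta
polarization under $(\alpha_j):\Alb(F)\to\prod{\rm Jac}(\Gamma_j)$. It follows
that $\Alb(F)$ is a principally polarized factor of this product. By the
uniqueness of the decomposition into indecomposable factors \cite[\S2.1]{BW}, it
is a product of some of the ${\rm Jac}(\Gamma_j)$.
\end{proof}

\begin{corollary}
In every characteristic, the cubic threefolds in a dense Zariski open subset of
$\PP^{34}_k$ are irrational.
\end{corollary}
\begin{proof}
Being a product of Jacobians is a closed condition on principally polarized
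abelian varieties \cite{Ho}. By Lemma \ref{crit} it suffices to find one
geometric point of $U_k$ where it fails, and for this we may enlarge $k$. Take a
nodal cubic $X$ whose curve $C$ is generic of genus $4$, so that
${\rm End}(J)=\ZZ$ by \cite{Ko}. Deform $X$ over $k[[s]]$ to a smooth cubic. The
relative Fano scheme is a relative local complete intersection, hence flat.
Theorem \ref{main} gives $h^1(S,O_S)=5$. So the generic fibre is a point of $U$,
and the relative $\Pic^0$ is a semi-abelian scheme with special fibre
$\Pic^0(S)$.

Suppose that its geometric generic fibre is a product of Jacobians. Semistable
reduction of curves and the uniqueness of semi-abelian models
\cite[7.4 and 9.2]{BLR} give $\Pic^0(S)\cong\Pic^0(\Gamma)$ for a possibly
disconnected nodal curve $\Gamma$. Now $J$ is simple, has only one principal
polarization, and has no automorphisms but $\pm1$. By Torelli's theorem the
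normalization of $\Gamma$ thus consists of $C$ and rational curves. The dual
graph of $\Gamma$ has exactly one cycle, which passes through the vertex $C$ at
most once. So the extension class is $p-p'$ for two points of $C$, possibly
equal.

Theorem \ref{main} now gives $D_1+p'\sim D_2+p$, after interchanging the points
if necessary. As $C$ is not hyperelliptic, this complete linear system of degree
$4$ is a pencil. Its moving part is then both $|D_1|$ and $|D_2|$, which is
absurd.
\end{proof}

\end{document}
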